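\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bphi}{\boldsymbol{\phi}}

\begin{document}

\title{\bf A Derivation of the Anomalous Hall Effect of a Vacancy in a Pinned Vortex Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the Magnus coefficient of a vacancy from the Langevin equation of the vortices around it. The vortices form a triangular lattice of arbitrary size, held in a network of traps and channels. In the strong pinning limit the coefficient is obtained explicitly, and it comes from the backflow of the pinned neighbors. For logarithmic repulsion its sign is opposite to that of a vortex, whatever the coupling strength and the bare Hall angle. Its magnitude is not that of an antivortex, and for strongly screened repulsion it can have the normal sign.
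\end{abstract}

In many superconductors the Hall resistivity of the mixed state has the sign opposite to that of the normal state \cite{exp}. Ao proposed that this anomaly is carried by vacancies in a pinned vortex lattice, with no change in the equation of motion of a vortex \cite{ao95,ao98}. One step of the proposal is assumed rather than derived: the vacancy is given the Magnus force of an antivortex. This step is not obvious. A vacancy hops when one vortex moves along a line, which sweeps no area, and Vinokur {\it et al.} have argued that pinning leaves the Magnus coefficient unchanged \cite{vgfb}. A later fit of the vacancy model to experiment tests the activation energy, not this step \cite{guo}. Sign changes caused by pinning have been found in other ways, in a strong pinning model \cite{kv} and in simulations of plastic flow \cite{nakai}. Vacancy flow with a Magnus force has been simulated at finite drive \cite{reich}, and a reversed Hall drift is known for a tracer in a chiral fluid \cite{kalz}. To our knowledge the Magnus coefficient of a vacancy has not been derived from the vortex equation. Here we derive it, in a pinning landscape for which the many-body problem can be controlled. We prove that the anomalous sign holds for logarithmic repulsion, and we show that it can fail when the repulsion is screened.

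We start from the vortex equation of Ref.~\cite{ao95} for a thin film, without the inertial term:
\be
\Lambda\dot{\bf r}_i\equiv\eta\,\dot{\bf r}_i+\alpha\,\dot{\bf r}_i\times\hat z
={\bf F}-\nabla_iH+{\bf f}_i ,\qquad
H=\sum_iU({\bf r}_i)+\sum_{i<j}V(|{\bf r}_i-{\bf r}_j|).
\label{eom}
\ee
Here $\eta>0$ is the viscosity and $\alpha=q_v\rho_shd/2$ is the Magnus coefficient, for vorticity $q_v$, superfluid density $\rho_s$ and thickness $d$. The supercurrent exerts the force ${\bf F}=\alpha{\bf v}_s\times\hat z$, and ${\bf f}_i$ is thermal noise at temperature $k_BT=1/\beta$. We write $M=\Lambda^{-1}$.

Consider a periodic film with $L\times L$ pinning sites, $L\ge5$, on a triangular lattice of spacing $a$. It holds $L^2-1$ vortices, so there is one vacancy. In linear response $\av{\sum_i\dot{\bf r}_i}=\mu{\bf F}$. Sixfold symmetry gives $\mu^{-1}{\bf v}=\eta_v{\bf v}+\alpha_v{\bf v}\times\hat z$, which defines the viscosity $\eta_v$ and the Magnus coefficient $\alpha_v$ of the vacancy. By the Josephson relation,
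\be
\rho_{xx}=\rho_0\,\frac{\eta_v}{\eta_v^2+\alpha_v^2},\qquad
\rho_{yx}=\rho_0\,\frac{\alpha_v}{\eta_v^2+\alpha_v^2},\qquad
\rho_0=\Big(\frac{h}{2e}\Big)^2n_vd ,
\label{rho}
\ee
where $n_v$ is the vacancy density. The Hall effect is anomalous when $\alpha_v/\alpha<0$. The resistivities of Ref.~\cite{ao95} are Eq.~\eqref{rho} with the assumption $\alpha_v=-\alpha$.

We now specify the model. The pair potential has a hard core of diameter $\xi$. Outside the core it is any smooth function of distance, cut off at a range below $La/2$. It need not be weak compared with $k_BT$.

Each site carries a circular trap of radius $r_0$, and neighboring traps are joined by straight channels of width $w$. The Boltzmann factor $e^{-\beta U}$ equals $1/\pi r_0^2$ in a trap, $\zeta/w$ in a channel, and zero elsewhere. Thin ridges of $U$ cross every channel at its two mouths, and possibly at interior points. Measured from the center of a trap, their positions for $r_0\to0$ are
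\[
0=s_0<s_1<\dots<s_n=a,\qquad s_{n-k}=a-s_k,\qquad s_k-s_{k-1}>3\xi .
\]
The interval $(s_{k-1},s_k)$ is called segment $k$. We take the ridges in the usual thin barrier limit, as semipermeable membranes \cite{lejay}. Their permeability per unit length is $g/w=M_{xx}/\!\int e^{\beta U}ds$, the integral being taken across the ridge.

Strong pinning means high ridges, deep traps and small traps. We let $g\to0$, then $\zeta\to0$, and then $r_0\to0$, with channels so narrow that $w/a=(r_0/a)^8$. All other parameters are fixed but arbitrary. For technical reasons $\xi$ is taken generic, so that no configuration is jammed and all domains below are Lipschitz. By Sard's theorem this excludes finitely many values for a given geometry.

The result involves three quantities. Let the vacancy be at the origin $O$. Let $B=a{\bf e}$ and $C=a{\bf e}'$ be two neighboring sites of $O$, with angle $\theta$ between the unit vectors ${\bf e}$ and ${\bf e}'$. Denote by $W_1(s)$ the Boltzmann factor of the pair energy when the vortex from $B$ is moved to $s{\bf e}$ and all others stay on their sites. Denote by $W_2(s,t)$ the same factor when the vortex from $C$ is also moved, to $t{\bf e}'$. We normalize $W_1(a)=W_2(a,a)=1$. The first two quantities are
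\be
{\cal R}=\sum_{k=0}^n\frac1{W_1(s_k)},\qquad
\tau_\theta(s)=-\frac{s\,V'(D)}{D},\qquad D^2=a^2+s^2-2as\cos\theta .
\label{tau}
\ee
The force of the moving vortex on the one at $C$ has the component $\tau_\theta\sin\theta$ across the channel $CO$.

The third quantity is a potential $p(k,l)$ on a square resistor grid, $1\le k,l\le n$. The conductance between $(k,l)$ and $(k+1,l)$ is $\int_{s_{l-1}}^{s_l}W_2(s_k,t)\,dt$, and similarly in the other direction. The boundary values are
\be
p(k,0)=1,\qquad p(0,l)=p(k,n+1)=0,\qquad
p(n+1,l)=\frac1{\cal R}\sum_{m=l}^n\frac1{W_1(s_m)} .
\label{grid}
\ee
Physically, $p(k,l)$ is the probability that the vacancy ends at $C$ when the two vortices start in segments $k$ and $l$. We put $p^\theta_k=p(k,n)$. The maximum principle gives $0<p^\theta_k<1$.

We will show that, after the limits $g\to0$ and $\zeta\to0$, the product $g\eta_v$ equals $2{\cal R}/3a^2+O(r_0)$, and
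\be
\boxed{\;
\frac{\alpha_v}{\alpha}=-\frac{{\cal R}\,r_0^3}{k_BT\,a^2}
\sum_{\theta=60^\circ,\,120^\circ}\ \sum_{k=1}^n
p^\theta_k\,\big[\tau_\theta(s_k)-\tau_\theta(s_{k-1})\big]
+O(r_0^4\ln r_0)\;}
\label{main}
\ee
for every $\alpha\ne0$. The argument follows the three limits. First we expand the mobility in $g$. Then we find which configurations contribute at small $\zeta$. Finally we calculate their Hall voltages at small $r_0$. In error estimates we set $a=1$.

For the first step, cut the configuration space of the identical vortices along the ridges. We call the pieces {\it states}, $S$, and the interfaces between them {\it gates}, $\gamma$. Let $P_0\propto e^{-\beta H}$ be the equilibrium density and $P_S$ the probability of a state. The brackets $\av{\cdot}_S$ and $\av{\cdot}_\gamma$ are normalized equilibrium averages over a state and over a gate. The conductance $c_\gamma$ of a gate is $g/w$ times the integral of $P_0$ over it, omitting the factor $e^{-\beta U}$ of the crossing vortex.

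The probability current of Eq.~\eqref{eom} is $M[({\bf F}-\nabla_iH)P-k_BT\nabla_iP]$. To first order in ${\bf F}$ it equals $P_0M\nabla_i\psi$, where $\psi={\bf F}\cdot\sum_i{\bf r}_i-k_BT\,\delta P/P_0$. Stationarity and the boundary conditions together read
\be
\sum_SP_S\av{\nabla u\cdot M\nabla\psi}_S+\sum_\gamma c_\gamma\av{[u][\psi]}_\gamma=0
\label{weak}
\ee
for every periodic function $u$. Here $[u]$ is the jump across the gate, and the first term includes a sum over vortices. This is the conduction problem of a composite in many dimensions. It is known that above two dimensions the geometry of a composite can reverse its Hall coefficient \cite{bm}.

The solutions for ${\bf F}=\hat x$ and $\hat y$ form a vector $\boldsymbol\psi=(\psi_x,\psi_y)$. The mobility $\mu_{yx}$ is the left side of Eq.~\eqref{weak} evaluated with $\psi=\psi_x$ and $u$ equal to the $y$ component of $\sum_i{\bf r}_i$. The other components are obtained likewise. Adding a periodic function to $u$ does not change the value.

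At $g\to0$, $\boldsymbol\psi$ becomes a function $\bphi$ which is constant on each state and has the periods of $\sum_i{\bf r}_i$. It is fixed by Kirchhoff's law: the currents ${\bf I}_\gamma=c_\gamma(\bphi_{S'}-\bphi_S)$ from a state $S$ to its neighbors $S'$ add up to zero. For each gate of $S$ define a function $\chi_\gamma$ on $S$, and a resistance matrix $R$, by
\be
\av{\nabla u\cdot M\nabla\chi_\gamma}_S=\ell_\gamma(u)\equiv\av{u}_\gamma-\av{u}_S\quad\mbox{for all }u,
\qquad R_{\gamma'\gamma}=\ell_{\gamma'}(\chi_\gamma).
\label{cell}
\ee
The first correction to $\bphi$ is then $P_S^{-1}\sum_\gamma{\bf I}_\gamma\chi_\gamma$, plus a constant of order $g$ on each state. It leaves a source of order $g^2$ in Eq.~\eqref{weak}. We choose the constants so that this source sums to zero on every state, and the remainder then has a gradient of order $g^2$. Now evaluate the mobility with $u$ a component of $\bphi$. The constants drop out by Kirchhoff's law, and we find
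\begin{align}
\mu_{xx}&=\sum_\gamma c_\gamma[\phi_x]^2+O(g^2),\label{muxx}\\
\mu_{yx}&=\tfrac12(\mu_{yx}-\mu_{xy})=-\frac12\sum_S\frac1{P_S}\sum_{\gamma,\gamma'}A_{\gamma'\gamma}\;{\bf I}_\gamma\times{\bf I}_{\gamma'}+O(g^3).\label{muyx}
\end{align}
The cross product of two plane vectors means its $z$ component, and $A=(R-R^T)/2$. Transposing $M$ reverses $\alpha$, so $A$ is the part of $R$ that is odd in $\alpha$. A state whose currents are all parallel does not contribute. This is the counterpart of Holstein's observation that a hopping Hall effect needs at least three sites \cite{holstein}.

For the second step, say that a state has {\it level} $m$ if $m$ vortices are in channels. Its probability is of order $\zeta^m$. The steps of $\bphi$ across gates are bounded independently of the conductances, because the solution of Kirchhoff's equations is a convex combination of the solutions on spanning trees \cite{biggs}. Hence a current is $O(g\zeta^{m-1})$ if the crossing vortex is in a channel, and $O(g\zeta^m)$ if it is in a trap. A state of level $m\ge3$ contributes $O(g^2\zeta^{m-2})$ to Eq.~\eqref{muyx} and can be dropped.

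At level 0 the hard core allows one vortex per trap, so a state is labelled by the position ${\bf X}$ of the vacancy. Translation symmetry gives $\bphi=-{\bf X}$. From now on we count states up to translations and give the level 0 state unit weight.

At level 1 the states in one channel, with given empty traps, form a chain. If one end of the channel is occupied, the chain is a dead end. Up to $O(\zeta)$ it has the potential of the level 0 state reached by putting the vortex into the empty end. If both ends are occupied, its potential is again constant up to $O(\zeta)$. In both cases all currents are $O(g\zeta)$, and the contribution $O(g^2\zeta)$ can be dropped.

If both ends are empty we call the chain {\it open}. It consists of $n+1$ gates in series, and carries the current $Ga{\bf e}+O(g\zeta)$ along its direction ${\bf e}$. Its conductance is $G=(g/{\cal R})[1+O(r_0)]$. Summing Eq.~\eqref{muxx} over the three channel directions gives
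\be
\mu_{xx}=\tfrac32\,Ga^2 .
\label{long}
\ee

At level 2 there are three empty traps. Group the states with the same two channels and the same empty traps into a cluster. To leading order, the potentials in a cluster are weighted averages of those at its exits, the level 1 states reached when either vortex enters an empty trap. If the exit potentials lie on one line, all leading currents are parallel and the cluster does not contribute. We count the empty ends available to the two vortices.

(i) With at most two empty ends there are at most two exit potentials.

(ii) With three, one channel $BO$ has both ends empty. If the empty end of the other channel is the third empty trap, all exit potentials lie on the line of the open chain $BO$. If instead it is $O$ or $B$, two of the three exits lead back to the same level 0 state, so there are only two exit potentials.

(iii) With four, the vortices may be in the same channel, and then all exits have the same potential. Otherwise they are in two channels $BO$ and $CO$ with $O$, $B$ and $C$ empty.

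Only this last case, with $\theta\ne180^\circ$, can contribute. We call it a {\it corner} cluster. Write its potential as $\bphi=-a\,p\,{\bf e}'$ plus a multiple of ${\bf e}$. The exit potentials found above are then the boundary values \eqref{grid}, and the conductances are $g\zeta$ times those of the grid. Thus $p=p(k,l)+O(r_0)$.

Three kinds of terms remain in Eq.~\eqref{muyx}:

(a) at level 0, pairs of gates on two different traps next to the vacancy;

(b) in corner clusters and open chains, pairs of gates crossed by channel vortices;

(c) in open chains, the current $Ga{\bf e}$ combined with the current through a gate of a trapped vortex.

\noindent
In each, $P_S^{-1}\,{\bf I}_\gamma\times{\bf I}_{\gamma'}=O(g^2)$ uniformly in $r_0$. For an open chain this holds because the two currents $\pm Ga{\bf e}$ are parallel, so one factor must be $O(g\zeta)$. It remains to find $A_{\gamma'\gamma}$ to order $r_0^3$.

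For this third step we use the norm $\|u\|=\av{|\nabla u|^2}_S^{1/2}$. The symmetric part of $M$ is positive. A trial function that satisfies Eq.~\eqref{cell} up to $O(\delta)\|u\|$ is therefore within $O(\delta)$ of the solution in this norm.

In the remaining states a trapped vortex is never in contact with another vortex, and moving it inside its trap changes the weight by a factor $1+O(r_0)$. The Poincar\'e constant of a trap is $O(r_0)$. Together with the trace inequality this gives
\be
\ell_\gamma(u)=O(1)\,\|u\|\quad\mbox{(channel vortex)},\qquad
\ell_\gamma(u)=O(\kappa r_0)\,\|u\|\quad\mbox{(trapped vortex)}.
\label{trace}
\ee
The factor $\kappa^2=\ln(r_0/w)$ is the spreading resistance of a narrow contact on a disc. We may also straighten the ends of the channels and neglect the variation of the Boltzmann factor across them. These changes are of relative size $w/r_0=r_0^7$.

Consider the terms (a). The level 0 weight is a product of one-vortex factors, times $1+O(r_0^2)$. For an exact product, $\chi_\gamma$ depends only on the vortex that crosses $\gamma$, so $R_{\gamma'\gamma}=0$ for a gate $\gamma'$ on another trap. The remaining factor changes the left side of Eq.~\eqref{cell} by a relative amount $O(r_0^2)$. It changes each $\ell$ by $O(r_0^2)$ times the bound \eqref{trace}. Hence $A_{\gamma'\gamma}=O(\kappa^2r_0^4)$.

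Consider next the terms (b). Let $q$ stand for the coordinates of the channel vortices, and let a bar denote the average over the trapped vortices at fixed $q$. Then $\ell_\gamma(u)=\ell_\gamma(\bar u)$, and
\be
\nabla_q\bar u=\overline{\nabla_qu}+\overline{(u-\bar u)\big(\nabla_q\ln P_0-\overline{\nabla_q\ln P_0}\,\big)} .
\ee
Applying the Poincar\'e inequality to both factors bounds the last term by $O(r_0^2)\|u\|$ in mean square. Now solve Eq.~\eqref{cell} for the channel vortices alone, with their marginal weight. This solution satisfies the full equation up to $O(r_0^2)\|u\|$, and exactly when $u$ depends only on $q$. The same is true for the transposed equation with source $\ell_{\gamma'}$. The error in $R_{\gamma'\gamma}$ is the first residual evaluated on the exact transposed solution. The part of that solution depending only on $q$ drops out, and the rest has norm $O(r_0^2)$. So the error is $O(r_0^4)$.

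In the reduced problem, let $\chi_0$ be the solution for vortices confined to the center lines, with $M$ replaced by $1/\eta$. It does not depend on $\alpha$. Its domain is an interval, a rectangle, or a rectangle with one corner cut off by the hard core. All angles are below $\pi$, and the Neumann data are constant on each side. For such a problem the second derivatives of the solution are square integrable \cite{grisvard}, and we extend $\chi_0$ beyond its domain with this property. Take the trial function
\[
\chi_0+\frac{\alpha}{\eta}\sum_iy_i\,\partial_i\chi_0 ,
\]
where $\partial_i$ acts along the direction ${\bf e}_i$ of the channel of vortex $i$, and $y_i$ is its coordinate along ${\bf e}_i\times\hat z$. The corresponding velocity $M\nabla_i$ is ${\bf e}_i\,\partial_i\chi_0/\eta$, up to $O(w)$ in mean square. At fixed $y_i$ the hard core boundary is displaced by $O(w)$. Since $\nabla\chi_0$ has square integrable traces, the strip between the two boundaries gives an error $O(w^{1/2})\|u\|$. So do the displaced ends of the gates. Therefore $R_{\gamma'\gamma}$ is independent of $\alpha$ up to $O(w^{1/2})=O(r_0^4)$, and the terms (b) have $A_{\gamma'\gamma}=O(r_0^4)$.

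The Hall effect comes from the terms (c). Let the vortex be in segment $k$ of the open channel $BO$, with marginal density $\varrho(s)$. Let $\varpi$ be the conditional density, at fixed $s$, of the displacements ${\bf x}_j$ of the trapped vortices. Denote the gates at $s_k$ and $s_{k-1}$ by $+$ and $-$. We need $\chi=\chi_+-\chi_-$. With the bar now denoting the average at fixed $s$, its source is
\be
\ell_+(u)-\ell_-(u)=\int\partial_s\bar u\,ds
=\Big\langle\frac{\partial_su}{\varrho}\Big\rangle_S
+\Big\langle\frac{(u-\bar u)\,\partial_s\ln\varpi}{\varrho}\Big\rangle_S .
\label{source}
\ee
Let ${\bf F}_j(s)$ be the force of the moving vortex on a vortex at the center of trap $j$. Up to a function of $s$ alone,
\[
\partial_s\ln\varpi=\sum_j{\bf b}_j\cdot{\bf x}_j+O(r_0^2),\qquad {\bf b}_j=\beta\,\frac{d{\bf F}_j}{ds}.
\]

The last term of Eq.~\eqref{source} thus leads to a problem on a single disc with uniform weight:
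\[
\av{\nabla u\cdot M\nabla\omega}=\av{u\;{\bf b}\cdot{\bf x}}\quad\mbox{for all }u,\qquad\av{\omega}=0 .
\]
By scaling, $\omega=O(r_0^3)$ and $\nabla\omega=O(r_0^2)$. By rotational symmetry $\omega$ contains only the first angular harmonic. On the rim it therefore equals ${\bf x}\cdot{\bf k}$ for some vector ${\bf k}$, and the divergence theorem gives $\av{\nabla\omega}={\bf k}$. Choosing $u$ linear in ${\bf x}$ yields $M{\bf k}=r_0^2{\bf b}/4$. Hence
\be
\omega=\frac{r_0^2}{4}\,{\bf x}\cdot\big(\eta\,{\bf b}+\alpha\,{\bf b}\times\hat z\big)\qquad\mbox{on the rim}.
\label{rim}
\ee

With $\omega_j$ the solution for ${\bf b}={\bf b}_j(s)$, take
\be
\tilde\chi=\int^s\frac{\eta\,ds}{\varrho}+\frac1\varrho\Big[\alpha y+\sum_j\omega_j({\bf x}_j)\Big].
\label{trial}
\ee
Its first two terms reproduce the first term of Eq.~\eqref{source} up to $O(w)\|u\|$, and the $\omega_j$ reproduce the second. Three errors are left. One is the $s$ derivative of $\omega_j/\varrho$. Another is the $O(r_0^2)$ part of $\partial_s\ln\varpi$, multiplied by $u-\bar u$. The third is the $O(r_0)$ departure of $\varpi$ from a uniform density, in terms that are already $O(r_0^2)\|u\|$. Each is $O(r_0^3)\|u\|$, so $\|\chi-\tilde\chi\|=O(r_0^3)$. By Eq.~\eqref{trace}, $\ell_{\gamma'}(\chi)=\ell_{\gamma'}(\tilde\chi)+O(\kappa r_0^4)$ for any gate $\gamma'$ of a trapped vortex.

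By the second step, the current through $\gamma'$ has a component across ${\bf e}$ only if the gate leads into a corner cluster. Take the gate by which the vortex at $C$ leaves toward $O$, at ${\bf x}=-r_0{\bf e}'$. The first term of Eq.~\eqref{trial} does not depend on $\alpha$, and the second is $O(w)$. In the average of the third, the factor $1/\varrho$ cancels the density of $s$ up to $1+O(r_0)$, and only $\omega_C$ survives. Using Eq.~\eqref{rim} and ${\bf e}'\times{\bf F}_C=\tau_\theta\sin\theta$, where $\sin\theta={\bf e}\times{\bf e}'$, we obtain
\be
A_{\gamma'+}-A_{\gamma'-}=-\tfrac14\,\alpha\beta r_0^3\,\sin\theta\,
\big[\tau_\theta(s_k)-\tau_\theta(s_{k-1})\big]+O(\kappa r_0^4).
\label{hall}
\ee
This gate has conductance $gP_S[1+O(r_0)]$ and leads to the node $(k,n)$ of the corner cluster. Hence, to the same accuracy,
\[
Ga{\bf e}\times{\bf I}_{\gamma'}=-gGa^2P_S\,p_k^\theta\sin\theta .
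\]
Its contribution to Eq.~\eqref{muyx} is the product of this expression and Eq.~\eqref{hall}, multiplied by $-1/P_S$.

There are three channels with two ends each. For each end, $\theta=\pm60^\circ$ and $\pm120^\circ$ contribute, all with $\sin^2\theta=3/4$. The sum is
\be
\mu_{yx}=-\tfrac94\,\alpha\beta r_0^3a^2gG\sum_{\theta=60^\circ,\,120^\circ}\sum_{k=1}^n
p_k^\theta\big[\tau_\theta(s_k)-\tau_\theta(s_{k-1})\big]+O(g^2\kappa^2r_0^4).
\ee
As $g\to0$ we have $\eta_v\simeq1/\mu_{xx}$ and $\alpha_v\to\mu_{yx}/\mu_{xx}^2$. With Eq.~\eqref{long}, this completes the derivation of Eq.~\eqref{main}.

We turn to the sign. Suppose that $V=-2\epsilon_0\ln D+{\rm const}$ for $D\le2a$, with any tail beyond. This is the repulsion considered in Ref.~\cite{ao95}, with $\epsilon_0=d(\Phi_0/4\pi\lambda_L)^2$. Then
\be
\frac{d\tau_\theta}{ds}=2\epsilon_0\,\frac{a^2-s^2}{D^4}>0\qquad(0\le s<a),
\ee
and every term of the sum in Eq.~\eqref{main} is positive. We reach our main conclusion: {\it for logarithmic repulsion the strongly pinned lattice with a vacancy has an anomalous Hall effect, for every lattice size, every $\epsilon_0/k_BT$, every nonzero bare Hall angle and every arrangement of the ridges.} For the London potential $2\epsilon_0K_0(D/\lambda)$ the function $\tau_\theta$ approaches the logarithmic one at large $\lambda$. The conclusion therefore persists once $\lambda/a$ exceeds a number that depends only on the ridge positions.

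The mechanism can be read from Eq.~\eqref{hall}. A hopping vortex displaces the pinned vortices beside it against its own motion. The Magnus force deflects this backflow, and the deflection changes the rate at which those vortices enter their own channels.

The simplest landscape has ridges only at the mouths, $n=1$. Then ${\cal R}=2$ and the grid has a single node. With $Z=\int_0^aW_1(s)\,ds$ and $Z'=\int_0^aW_2(0,t)\,dt$, it gives $p_1^\theta=(Z+2Z')/[4(Z+Z')]$, which lies between $1/4$ and $1/2$. To leading order,
\be
\frac{\alpha_v}{\alpha}=\frac{2r_0^3}{k_BT\,a^2}\Big[p_1^{60^\circ}V'(a)+\frac{p_1^{120^\circ}}{\sqrt3}\,V'(\sqrt3a)\Big].
\ee
Here any repulsion that reaches the nearest neighbors gives the anomalous sign. In the logarithmic case, $-\alpha_v/\alpha$ lies between $4/3$ and $8/3$ times $(\epsilon_0/k_BT)(r_0/a)^3$.

The anomalous sign is nevertheless not universal. Add one ridge in the middle of each channel, so that $n=2$. Take the London potential with $\lambda/a$ and $\xi/a$ small at fixed $\epsilon_0/k_BT$. All conductances of the grid then tend to the same value, and with $p_{kl}=p(k,l)$ its equations become
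\begin{align*}
4p_{11}&=1+p_{12}+p_{21}, & 4p_{12}&=p_{11}+p_{22},\\
4p_{22}&=\tfrac13+p_{12}+p_{21}, & 4p_{21}&=\tfrac53+p_{11}+p_{22}.
\end{align*}
They give $p_1^\theta=p_{12}=13/72$ and $p_2^\theta=p_{22}=20/72$. The sum over $k$ in Eq.~\eqref{main} becomes $[20\,\tau_\theta(a)-7\,\tau_\theta(a/2)]/72$. The term $\tau_{60^\circ}(a/2)$ involves the distance $\sqrt3a/2$, while all the others involve distances of at least $a$. It dominates exponentially at small $\lambda/a$, and so $\alpha_v/\alpha>0$. In one and the same landscape the Hall effect of the vacancy is thus normal for short screening length and anomalous for long screening length. Ao suggested, from the energy scales, that a large penetration depth favors the anomaly \cite{ao95}. Here the screening length decides the sign itself.

The reversal is a many-body effect, as we can check by putting a single vortex in the same landscape. Only the trap then contributes to Eq.~\eqref{muyx}, with the six currents $Ga{\bf e}$. Let ${\bf j}^x$ and ${\bf j}^y$ be the current densities in the disc for the two directions of ${\bf F}$. Each has no divergence, and $\Lambda{\bf j}$ is a gradient, so each has no curl and is independent of $\alpha$. This gives $\mu_{yx}=\alpha\pi r_0^2\int{\bf j}^x\times{\bf j}^y\,d^2x$. The integral is the area of the regular hexagon of side $Ga$ traced by the two stream functions along the rim. The effective Magnus coefficient is therefore $+2\pi\alpha r_0^2/(\sqrt3a^2)$, with the normal sign. It is of order $r_0^2$, whereas that of the vacancy is of order $r_0^3$. The vacancy is neither a free antivortex nor the mirror image of a pinned vortex.

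Eq.~\eqref{main} also fixes the scaling relation. Since $\alpha_v$ does not depend on $g$, raising the ridges gives
\be
\rho_{yx}=\frac{\alpha_v}{\rho_0}\,\rho_{xx}^2 .
\ee
The exponent agrees with Ref.~\cite{vgfb}, and with Ref.~\cite{ao95} for a fixed number of vacancies. The coefficient differs from both. It depends on the pinning and on the interaction, and it can have either sign.

The scope of the result should be kept in mind. It concerns one vacancy, which is the independent vacancy limit of Ref.~\cite{ao95}, in an idealized commensurate landscape. The leading term does not depend on $L$ once the film exceeds the range of $V$, but our error bounds are not uniform in $L$ or $T$. The expansion requires $r_0|V'|\ll k_BT$ at distances of order $a$. At finite vacancy concentration, a vortex next to two vacancies can contribute at order $r_0^2$, and we have not analyzed that competition. Nor have we shown that this mechanism dominates in a randomly pinned material.

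In conclusion, the Magnus coefficient of a vacancy has been derived from the unmodified vortex equation. The anomalous sign proposed by Ao follows for logarithmic repulsion, while the antivortex value $-\alpha$ is replaced by Eq.~\eqref{main}. The sign is set by the transverse force between a hopping vortex and its pinned neighbors. Films with patterned pinning, just below the matching field, would be the natural place to test it.

\begin{thebibliography}{99}
\bibitem{exp} S. J. Hagen {\it et al.}, Phys. Rev. B {\bf 47}, 1064 (1993); S. Y. F. Zhao {\it et al.}, Phys. Rev. Lett. {\bf 122}, 247001 (2019).
\bibitem{ao95} P. Ao, J. Supercond. {\bf 8}, 503 (1995); arXiv:cond-mat/9503002.
\bibitem{ao98} P. Ao, J. Phys.: Condens. Matter {\bf 10}, L677 (1998).
\bibitem{vgfb} V. M. Vinokur, V. B. Geshkenbein, M. V. Feigel'man, and G. Blatter, Phys. Rev. Lett. {\bf 71}, 1242 (1993).
\bibitem{guo} R. Guo, Y.-C. Chen, and P. Ao, arXiv:2206.03384.
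\bibitem{kv} N. B. Kopnin and V. M. Vinokur, Phys. Rev. Lett. {\bf 83}, 4864 (1999).
\bibitem{nakai} N. Nakai, N. Hayashi, and M. Machida, arXiv:0908.2864.
\bibitem{reich} C. J. O. Reichhardt and C. Reichhardt, arXiv:2205.14227.
\bibitem{kalz} E. Kalz {\it et al.}, arXiv:2503.04544.
\bibitem{lejay} A. Lejay, Ann. Appl. Probab. {\bf 26}, 1727 (2016).
\bibitem{bm} M. Briane and G. W. Milton, Arch. Ration. Mech. Anal. {\bf 193}, 715 (2009).
\bibitem{holstein} T. Holstein, Phys. Rev. {\bf 124}, 1329 (1961).
\bibitem{biggs} N. Biggs, Bull. London Math. Soc. {\bf 29}, 641 (1997).
\bibitem{grisvard} P. Grisvard, {\it Elliptic Problems in Nonsmooth Domains} (Pitman, Boston, 1985), Chaps. 4 and 5.
\end{thebibliography}

\end{document}
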